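# Tilings and spectra on the line are periodic, without boundedness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Omega\subset\mathbb R$ be any measurable set of finite positive measure. We prove that every translational tiling by $\Omega$ and every spectrum of $\Omega$ is periodic and rational. The statement on tilings answers a question of Kolountzakis and Lev. It follows that Fuglede's conjecture on the line, in its original form for sets of finite measure, is equivalent to the conjecture for finite cyclic groups. We also prove that the time and frequency sets of a product Gabor orthonormal basis are periodic for every window in $L^2(\mathbb R)$. The periodicity statements all follow from one theorem: if a nonnegative integrable function tiles the line and its essential supremum exceeds half the level, then the tiling is periodic. The constant one half is sharp.

## 1. Introduction

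Write $e(x)=e^{2\pi ix}$, $e_\lambda(x)=e(\lambda x)$, $\widehat f(\xi)=\int f(x)e(-x\xi)\,dx$ and $\delta_\Lambda=\sum_{\lambda\in\Lambda}\delta_\lambda$. A function $f$ *tiles at level $w$* with a countable set $\Lambda\subset\mathbb R$ if
$$\sum_{\lambda\in\Lambda}f(x-\lambda)=w\quad\text{a.e.}$$
Throughout, $\Omega\subset\mathbb R$ is measurable and $0<|\Omega|<\infty$. We call $\Lambda$ a *tiling set* of $\Omega$ if $\mathbf 1_\Omega$ tiles at level 1 with $\Lambda$. We call $\Lambda$ a *spectrum* of $\Omega$ if $\{e_\lambda\}_{\lambda\in\Lambda}$ is an orthogonal basis of $L^2(\Omega)$. A set $\Lambda$ is *periodic* if $\Lambda+p=\Lambda$ for some $p>0$.

Fuglede [Fu] conjectured that a set of finite measure has a spectrum if and only if it has a tiling set. After Zhang's planar counterexamples [Zh], only dimension one remains open.

### Known results

**Tilings.** Tiling sets of *bounded* sets are periodic and rational, by Lagarias and Wang [LW] and Kolountzakis and Lagarias [KoLa]; see also Leptin and Müller [LM]. Using a construction of Kargaev [Ka], Kolountzakis and Lev [KL] showed that a positive function of unbounded support can tile with a set that is not even a finite union of periodic sets. They asked whether a set of finite measure can have a non-periodic tiling set [KL, §6.2]. They proved periodicity under the additional assumption that the gaps of $\Lambda$ take finitely many values.

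**Spectra.** Periodicity was proved by Bose and Madan [BM] for finite unions of intervals, and by Iosevich and Kolountzakis [IK] for *bounded* sets. Fu and Song [FS] recently proved rationality for bounded sets. Together with work of Dutkay and Lai [DL], this reduces Fuglede's conjecture for bounded subsets of $\mathbb R$ to cyclic groups. Boundedness is essential to the argument of [IK]: it makes $\widehat{\mathbf 1_\Omega}$ analytic, so that the gaps of $\Lambda$ take finitely many values.

**Gabor bases.** Suppose $\{e_s(x)g(x-t):t\in T,\ s\in S\}$ is an orthonormal basis of $L^2(\mathbb R)$. Extending work of Liu and Wang [LiW], Debernardi Pinos and Lev [DPL] proved that $T$ and $S$ are periodic if $g$ has *compact support*.

### New results

We remove the boundedness assumption from all three results.

**Theorem 1.** *Let $\Omega\subset\mathbb R$ be measurable with $0<|\Omega|<\infty$.*

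(a) *Every tiling set $\Lambda$ of $\Omega$ is periodic, and $\Lambda-\Lambda\subset|\Omega|\,\mathbb Q$.*

(b) *Every spectrum $\Lambda$ of $\Omega$ is periodic, and $\Lambda-\Lambda\subset|\Omega|^{-1}\mathbb Q$.*

*Up to translation, $\Omega$ has only finitely many tiling sets and finitely many spectra.*

**Theorem 2.** *Each of the implications "spectral $\Rightarrow$ tile" and "tile $\Rightarrow$ spectral" holds for all subsets of $\mathbb R$ of finite positive measure if and only if it holds in all finite cyclic groups.*

**Theorem 3.** *Let $g\in L^2(\mathbb R)$. If $\{e_s(x)g(x-t):t\in T,\ s\in S\}$ is an orthonormal basis of $L^2(\mathbb R)$, then $T$ and $S$ are periodic.*

These results rest on the following theorem.

**Theorem 4.** *Let $0\le f\in L^1(\mathbb R)$ and $w>0$, and suppose that*
$$\operatorname{ess\,sup}f>w/2 .$$
*Then every set with which $f$ tiles at level $w$ is periodic, and there are only finitely many such sets up to translation. Periodicity fails if $1/2$ is replaced by any smaller constant.*

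### The idea

The approach has a parallel in work of Jorgensen, Pedersen and Tian [JPT]. They study all selfadjoint realizations of the momentum operator on two intervals. Each realization generates a group of local translations, and its ordered eigenvalues $\lambda_n$ vary continuously with the boundary condition. They find that the realizations whose eigenfunctions are pure exponentials form, up to translation of the spectrum, a discrete family inside this continuum.

We prove periodicity by establishing a similar discreteness. A measurable set has no boundary matrix, so we work directly with the eigenvalue lists $(\lambda_n)$. If $|\Omega|=1$, the group $e_\lambda\mapsto e(\lambda t)e_\lambda$ has kernel $\widehat{\delta_\Lambda}(y-x-t)$. Local translation thus corresponds to condition (ii) below, and orthogonality of the exponentials is relaxed to condition (iii). We show that two normalized lists with these properties coincide as soon as they are close on a half-line. Compactness then leaves only finitely many lists, and the shift permutes them. The two-interval operators themselves show that Theorem 4 is sharp (Section 5).

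We use the following standard inequality [MV]. If the points $t_n$ are $d$-separated, that is, $|t_n-t_m|\ge d$ for $n\ne m$, then
$$\Big\|\sum_n c_ne(-t_n\xi)\Big\|_{L^2(-R,R)}\le B\|c\|_2,\qquad B=(2R+1/d)^{1/2}.\tag{1}$$

## 2. A rigidity theorem

Fix an open set $U\ni0$, a compact set $K\subset U$, and constants $d,\sigma>0$. Let $\mathcal L$ be the family of all $\Lambda\subset\mathbb R$ such that

(i) $\Lambda$ is $d$-separated;

(ii) $\widehat{\delta_\Lambda}=\delta_0$ on $U$, in the sense of distributions;

(iii) $\big\|\sum_\lambda c_\lambda e(-\lambda\xi)\big\|_{L^2(K)}\ge\sigma\|c\|_2$ for all finitely supported $c$, and hence for all $c\in\ell^1(\Lambda)$.

The family $\mathcal L$ is invariant under translations.

**Theorem 5.** *Every member of $\mathcal L$ is periodic, and $\mathcal L$ is finite up to translation.*

### 2.1. The space of normalized lists

Fix a real Schwartz function $\varphi$ with $\widehat\varphi\in C_c^\infty(U)$ and $\widehat\varphi(0)=1$. Let $\Lambda\in\mathcal L$, and let $N$ be a counting function of $\Lambda$: an integer-valued right-continuous function with derivative $\delta_\Lambda$.

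By (ii), $\varphi*\delta_\Lambda=1$, so $(\varphi*N)(x)=x+\text{const}$. Translating $\Lambda$ and $N$ together, we can arrange that
$$(\varphi*N)(x)=x.\tag{2}$$
We then call $N$ *normalized*. Since $|N(x)-N(x-y)|\le1+|y|/d$, it follows that
$$|N(x)-x|\le C_0:=\int|\varphi(y)|(1+|y|/d)\,dy .$$
Enumerate $\Lambda=\{\lambda_n\}_{n\in\mathbb Z}$ so that $N=n$ on $[\lambda_n,\lambda_{n+1})$, and put $a_n=\lambda_n-n$. Let
$$X\subset[-C_0,C_0]^{\mathbb Z}$$
be the set of all sequences $a$ obtained in this way.

The set $X$ is invariant under the shift and its inverse, because $N(x\pm1)\mp1$ is again normalized. It is also compact in the product topology. Indeed, (i) and (iii) pass to coordinatewise limits directly, and (ii) and (2) pass to such limits by dominated convergence.

Let $a,\tilde a\in X$ have counting functions $N,\tilde N$ and points $\lambda_n,\tilde\lambda_n$. As in Kargaev's construction [Ka, KL], consider the bounded function
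$$u=N-\tilde N=\sum_nu_n,\qquad u_n=\mathbf 1_{[\lambda_n,\infty)}-\mathbf 1_{[\tilde\lambda_n,\infty)} .$$
Each $u_n$ is supported in $[n-C_0,n+C_0]$. By (ii), $\xi\,\widehat u=0$ on $U$, so $\widehat u$ is a multiple of $\delta_0$ there. By (2), $\varphi*u=0$. Hence
$$\widehat u=0\quad\text{on }U.\tag{3}$$

### 2.2. Band-limited weights

Fix $\rho>0$ such that $K+[-\rho,\rho]\subset U$ and $[-2\rho,2\rho]\subset U$. Call $\psi$ a *weight* if it is a positive Schwartz function with
$$\operatorname{supp}\widehat\psi\subset[-\rho,\rho],\qquad|\psi'|\le\psi .$$
Translates of weights are weights. By (3), every weight satisfies
$$\widehat{\psi u}=\widehat\psi*\widehat u=0\quad\text{on }K\cup[-\rho,\rho].\tag{4}$$

**Lemma 6.** *There are $b,C>0$ such that for each $L\ge0$ some weight $\psi_L$ satisfies*
$$\psi_L(0)=1,\qquad\|\psi_L\|_{L^2(L,\infty)}\le Ce^{-bL}.$$

*Proof.* Fix a Schwartz function $\chi$ with $0\le\chi\le1=\chi(0)$ and $\operatorname{supp}\widehat\chi\subset[-\rho/2,\rho/2]$. Put $k=\lfloor\rho L/4\rfloor$ and
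$$q(x)=\chi(x)\left(\frac{\sin(\pi\rho x/2k)}{\pi\rho x/2k}\right)^{2k},\qquad\psi=q*e^{-|\cdot|},$$
with $q=\chi$ if $k=0$. Then $\widehat q$ is smooth and supported in $[-\rho,\rho]$, and so is $\widehat\psi$. Since $q\ge0$ and $|(e^{-|x|})'|=e^{-|x|}$ a.e., the function $\psi$ is a weight.

We have $0\le q\le1=q(0)$, and Bernstein's inequality gives $|q'|\le2\pi\rho$. So $\psi(0)$ is bounded below by a positive constant depending only on $\rho$.

For $|y|\ge L/2$ we have $q(y)\le\pi^{-2k}$. Hence
$$\psi(x)\le2\pi^{-2k}+e^{-L/2}\qquad(x\ge L).$$
Also $\int\psi\le2\int\chi$. Thus $\int_L^\infty\psi^2$ decays exponentially in $L$, and we take $\psi_L=\psi/\psi(0)$. ∎

### 2.3. Closeness on a half-line forces equality

**Proposition 7.** *There is $\varepsilon>0$ with the following property. If $a,\tilde a\in X$ and $|a_n-\tilde a_n|\le\varepsilon$ for all $n\le0$, then $a=\tilde a$.*

*Proof.* Take $R$ with $K\subset[-R,R]$, and let $B$ be as in (1). Choose $0<\varepsilon\le1/2$ with
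$$\varepsilon B(1+2\pi R)\le\sigma/2 .$$
Put $\alpha_n=\tilde\lambda_n-\lambda_n$, $u_-=\sum_{n\le0}u_n$ and $u_+=\sum_{n>0}u_n$.

*Step 1: a weighted estimate.* Let $\psi$ be any weight. Put $c_n=\alpha_n\psi(\lambda_n)$ for $n\le0$, so that $c\in\ell^1$. Write $g_\xi(x)=\psi(x)e(-x\xi)$. By Taylor's formula,
$$\int u_ng_\xi=\int_{\lambda_n}^{\tilde\lambda_n}g_\xi=\alpha_ng_\xi(\lambda_n)+\alpha_n^2\int_0^1(1-s)\,g_\xi'(t_n)\,ds,$$
where $t_n=t_n(s)=(1-s)\lambda_n+s\tilde\lambda_n$. Summing over $n\le0$ gives
$$\widehat{\psi u_-}(\xi)=\sum_{n\le0}c_ne(-\lambda_n\xi)+E(\xi),$$
where
$$E(\xi)=\int_0^1(1-s)\sum_{n\le0}\alpha_n^2\big(\psi'(t_n)-2\pi i\xi\,\psi(t_n)\big)e(-t_n\xi)\,ds .$$
For each $s$ the points $t_n$ are $d$-separated. Since $|\psi'|\le\psi$, we have $\psi(t_n)\le e^\varepsilon\psi(\lambda_n)\le2\psi(\lambda_n)$ for $n\le0$. Therefore
$$\alpha_n^2|\psi'(t_n)|\le\alpha_n^2\psi(t_n)\le2\varepsilon|c_n| .$$
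By (1) and Minkowski's inequality,
$$\|E\|_{L^2(K)}\le\varepsilon B(1+2\pi R)\|c\|_2\le\tfrac\sigma2\|c\|_2 .$$
Now (iii), (4) and Plancherel's theorem give
$$\tfrac\sigma2\|c\|_2\le\|\widehat{\psi u_-}\|_{L^2(K)}=\|\widehat{\psi u_+}\|_{L^2(K)}\le\|\psi u_+\|_2 .\tag{5}$$

*Step 2: exponential decay.* The function $u_+$ is supported in $[-C_0,\infty)$ and bounded by $2C_0+1$. For an integer $m\le-2C_0$, apply (5) to
$$\psi(x)=\psi_L(x-\lambda_m),\qquad L=|m|-2C_0 .$$
Then $c_m=\alpha_m$, and $x-\lambda_m\ge L$ on the support of $u_+$. Lemma 6 gives $|\alpha_m|\le C'e^{-b|m|}$, with $C'$ independent of $m$. Since $\|u_m\|_1=|\alpha_m|$, we obtain
$$\int_{-\infty}^0|u(x)|\,e^{b|x|/2}\,dx<\infty.\tag{6}$$

*Step 3: uniqueness.* Fix one weight $\psi$, and let $v=\psi u\in L^1$. By (6), the integral
$$\widehat v(\zeta)=\int v(x)e(-x\zeta)\,dx$$
is continuous on the strip $-b/4\pi<\operatorname{Im}\zeta\le0$ and holomorphic in its interior. By (4), it vanishes on the boundary interval $[-\rho,\rho]$. By Schwarz reflection and the identity theorem, it vanishes identically. Since $\psi>0$, we get $u=0$ a.e., so $a=\tilde a$. ∎

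### 2.4. Proof of Theorem 5

We use the classical argument that a positively expansive homeomorphism of a compact metric space acts on a finite set; see [CK]. Its finite-alphabet version is used in [IK].

There is an integer $M$ such that, for all $a,\tilde a\in X$,
$$|a_n-\tilde a_n|\le\varepsilon\ \text{ for }-M\le n\le0\quad\Longrightarrow\quad|a_1-\tilde a_1|\le\varepsilon .$$
Otherwise compactness gives a pair that is $\varepsilon$-close at all $n\le0$ and has $|a_1-\tilde a_1|\ge\varepsilon$, contradicting Proposition 7. By shift invariance and induction, two elements that are $\varepsilon$-close at $M+1$ consecutive indices remain so at all later indices.

Cover $[-C_0,C_0]^{M+1}$ by $Q$ cubes of side $\varepsilon$, and suppose $X$ contains $Q+1$ distinct elements. For each $j\ge0$, two of them are $\varepsilon$-close on $[-j-M,-j]$, and hence on $[-j,\infty)$. Some pair occurs for infinitely many $j$. This pair is $\varepsilon$-close everywhere, again contradicting Proposition 7.

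So $X$ is finite. The shift permutes $X$, so each $a\in X$ has a period $p\ge1$, which means $\lambda_{n+p}=\lambda_n+p$. Every member of $\mathcal L$ is a translate of a set arising from $X$. ∎

## 3. Periodicity and finiteness in Theorem 4

We need to pass from a lower bound on $\ell^\infty$ to one on $\ell^2$. Results of this kind are known; see [ABK]. We include a proof to make the uniformity of the constants clear.

**Lemma 8.** *Let $0\le\beta\in\ell^1(\mathbb Z)$ and $\gamma>0$. There is $\gamma'>0$, depending only on $\beta$ and $\gamma$, with the following property. Let $I\subset\mathbb Z$, and let $G=(G_{mn})_{m,n\in I}$ satisfy $|G_{mn}|\le\beta_{m-n}$. If $\|Gc\|_\infty\ge\gamma\|c\|_\infty$ for all finitely supported $c$, then $\|Gc\|_2\ge\gamma'\|c\|_2$ for all such $c$.*

*Proof.* Extend $G$ and all sequences by zero outside $I$. For an integer $L\ge1$, let $M_Lc(k)=\max_{|n-k|\le L}|c_n|$. Then
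$$\|c\|_2\le\|M_Lc\|_2\le(2L+1)^{1/2}\|c\|_2,\qquad\|M_{2L}c\|_2\le2\|M_Lc\|_2 .$$
Let $\theta_k(n)$ equal 1 for $|n-k|\le L$, equal 0 for $|n-k|\ge2L$, and be linear in between. We have
$$(G(\theta_kc))_m=\theta_k(m)(Gc)_m+\sum_jG_{m,m-j}\big(\theta_k(m-j)-\theta_k(m)\big)c_{m-j}.$$
The $j$-th term vanishes unless $|m-j-k|\le2L$ or $|m-k|\le2L$. Applying the hypothesis to $\theta_kc$ therefore gives
$$\gamma M_Lc(k)\le M_{2L}(Gc)(k)+\sum_j\beta_j\min(1,|j|/L)\big(M_{2L}c(k)+M_{2L}c(k-j)\big).$$
Put $\omega_L=\sum_j\beta_j\min(1,|j|/L)$. Taking $\ell^2$ norms in $k$, we obtain
$$(\gamma-4\omega_L)\|M_Lc\|_2\le(4L+1)^{1/2}\|Gc\|_2 .$$
Since $\omega_L\to0$, we may choose $L$ with $4\omega_L\le\gamma/2$. ∎

Now let $f$ and $w$ be as in Theorem 4. After rescaling the function and the variable, we may assume $w=\int f=1$.

Choose a Schwartz function $\kappa\ge0$ with $\int\kappa=1$ and $\widehat\kappa$ supported in some interval $[-R,R]$, such that $F=f*\kappa$ satisfies $F(0)>1/2$. A suitable translate of a band-limited approximate identity will do, because $\operatorname{ess\,sup}f>1/2$. The function $F$ is continuous and nonnegative.

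If $f$ tiles at level 1 with $\Lambda$, then Tonelli's theorem gives
$$\sum_{\lambda\in\Lambda}F(x-\lambda)=1\quad\text{for every }x.\tag{7}$$
We verify (i)–(iii) with $U=\{\widehat f\ne0\}$ and with $d,K,\sigma$ independent of $\Lambda$. Theorem 5 then gives periodicity and finiteness.

**Condition (i).** Choose $d>0$ with $F>1/2$ on $[-d,d]$. If two points of $\Lambda$ were within distance $d$, then (7) would fail at either of them.

**Condition (ii).** We follow [KL, Theorem 4.1]. Let $\widehat h\in C_c^\infty(U)$. By Wiener's lemma, $h=g*f$ for some $g\in L^1$. By Fubini's theorem,
$$h*\delta_\Lambda=g*(f*\delta_\Lambda)=\int g=\widehat h(0).$$
So $\widehat h\,\widehat{\delta_\Lambda}=\widehat h(0)\delta_0$ for every such $h$, which is (ii).

**Condition (iii).** Let $G=(F(\lambda-\mu))_{\lambda,\mu\in\Lambda}$. Its entries are nonnegative, and each row sums to 1 by (7). Looking at a coordinate where $|c|$ is largest, we get
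$$\|Gc\|_\infty\ge(2F(0)-1)\|c\|_\infty .$$
Embed $\Lambda$ in $\mathbb Z$ by $\lambda\mapsto\lfloor\lambda/d\rfloor$. Then $G$ is dominated by $\beta_j=\sup_{|x-jd|\le d}F(x)$. This sequence is summable, since $F$ is the convolution of an $L^1$ function with a Schwartz function. Lemma 8 gives $\|Gc\|_2\ge\gamma'\|c\|_2$, with $\gamma'$ independent of $\Lambda$.

Put $P(\xi)=\sum_\mu c_\mu e(-\mu\xi)$. By Fourier inversion,
$$(Gc)_\lambda=\int_{-R}^R\widehat F(\xi)P(\xi)e(\lambda\xi)\,d\xi .$$
Let $B$ be as in (1), and set
$$\tau=\gamma'/(2B^2),\qquad K=\{|\widehat F|\ge\tau\}.$$
Then $K$ is a compact subset of $U$. Using (1), its dual form, and $|\widehat F|\le1$, we find
$$\gamma'\|c\|_2\le\|Gc\|_2\le B\|\widehat FP\|_{L^2(-R,R)}\le B\|P\|_{L^2(K)}+\tau B^2\|c\|_2 .$$
This is (iii) with $\sigma=\gamma'/(2B)$. ∎

## 4. Tilings, spectra, frames and Gabor bases

Theorem 4 with $f=\mathbf 1_\Omega$ and $w=1$ gives periodicity and finiteness for tiling sets in Theorem 1. For spectra, they are the case $D=|\Omega|$ of the next result.

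**Corollary 9.** *Let $0<D<2|\Omega|$. Suppose $\{e_\lambda\}_{\lambda\in\Lambda}$ is a tight frame of $L^2(\Omega)$ with bound $D$, that is, $\sum_\lambda|\langle h,e_\lambda\rangle|^2=D\|h\|^2$ for all $h$. Then $\Lambda$ is periodic. For given $\Omega$ and $D$, there are finitely many such $\Lambda$ up to translation.*

*Proof.* The function $f=|\widehat{\mathbf 1_\Omega}|^2$ is even, continuous and integrable. Taking $h=e_x$ shows that $f$ tiles with $\Lambda$ at level $D|\Omega|$. Also $f(0)=|\Omega|^2>D|\Omega|/2$, so Theorem 4 applies. ∎

The same argument applies to arbitrary unitary groups.

**Corollary 10.** *Let $(V_t)_{t\in\mathbb R}$ be a strongly continuous unitary group on a Hilbert space $H$, and let $W\ne0$ be a closed subspace. Let $\Lambda$ be a countable set that meets every interval of some fixed length $L$. If $H$ is the orthogonal sum $\bigoplus_{\lambda\in\Lambda}V_\lambda W$, then $\Lambda$ is periodic.*

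*Proof.* Take a unit vector $v\in W$. Put $f(t)=\|P_WV_tv\|^2$, where $P_W$ is the orthogonal projection onto $W$. Then $f$ is continuous and $f(0)=1$. Since $f(t-\lambda)=\|P_{V_\lambda W}V_tv\|^2$, the function $f$ tiles with $\Lambda$ at level 1. The intervals $[0,L]-\lambda$ cover $\mathbb R$, so
$$\int f\le\sum_\lambda\int_0^Lf(t-\lambda)\,dt=L .$$
Thus Theorem 4 applies. ∎

**Proof of Theorem 3.** The index set of a Gabor frame of $L^2(\mathbb R)$ has lower Beurling density at least 1 [CDH]. So $T\times S$ meets every sufficiently large square, and both $T$ and $S$ meet every sufficiently long interval.

For $S$, apply Corollary 10 to the modulation group and the closed span of $\{g(\cdot-t)\}_{t\in T}$. For $T$, apply it to the translation group and the closed span of $\{e_sg\}_{s\in S}$. ∎

## 5. Sharpness: the two-interval momentum operator

Sharpness in Theorem 4 can be deduced from Kargaev's perturbations of $\mathbb Z$ in [KL]. The operators of [JPT] give explicit examples.

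Fix $\ell\ge1$ and $0<r<1$. Consider the momentum operator on two intervals of lengths $1$ and $\ell$, with boundary matrix the rotation whose diagonal entries equal $r$. By [JPT, Theorem 2.4], its spectrum is
$$\Lambda=\{\lambda\in\mathbb R:\ e((1+\ell)\lambda)-r\,e(\ell\lambda)-r\,e(\lambda)+1=0\}.\tag{8}$$
As in [JPT, §3], we have $\Lambda=h^{-1}(\mathbb Z)$, where $h$ is a smooth real function with
$$e(h(t))=-e(\ell t)\frac{e(t)-r}{1-r\,e(t)},\qquad h'(t)=\ell+\sum_{n\in\mathbb Z}r^{|n|}e(nt)>\ell .$$

Let $\widehat g\in C_c^\infty(-1,1)$. Poisson summation for the Schwartz function $g\circ h^{-1}$, followed by integration by parts, gives
$$\sum_{\lambda\in\Lambda}g(\lambda)=\int gh'-\sum_{k\ne0}\frac1{2\pi ik}\int g'\,e(kh).$$
For $k\ne0$, the function $e(kh)$ is an absolutely convergent exponential series whose frequencies have modulus at least $\ell\ge1$. So these terms vanish, and
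$$\sum_{\lambda\in\Lambda}g(\lambda)=(1+\ell)\int g .$$
Take $g=|\widehat v|^2$ with $v\in C_c^\infty(0,1)$. By density, $\{e_\lambda\}_{\lambda\in\Lambda}$ is a tight frame of $L^2(0,1)$ with bound $1+\ell$. In particular, the function $(\sin\pi x/\pi x)^2$, whose maximum is 1, tiles with $\Lambda$ at level $1+\ell$.

Suppose that $\Lambda$ contains $\lambda+p\mathbb Z$ for some $p>0$. Put $y=e(p)$ and $z=e(\ell p)$. Then (8) gives a linear relation between the characters $(yz)^n,z^n,y^n,1$ of $\mathbb Z$, with coefficients of moduli $1,r,r,1$. Distinct characters are linearly independent. If exactly one of $y,z$ equals 1, the constant term cannot cancel. If neither equals 1, cancellation requires $yz=1$ and $y=z$. Hence $y^2=z^2=1$, and $\ell$ is rational.

So for irrational $\ell>1$, the set $\Lambda$ contains no nonempty periodic set. Letting $\ell\downarrow1$ shows that the constant $1/2$ in Theorem 4 and the constant $2$ in Corollary 9 are optimal. This completes the proof of Theorem 4. ∎

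At the threshold $\ell=1$ we get $\Lambda=\pm\frac{1}{2\pi}\arccos r+\mathbb Z$, so finiteness already fails there.

## 6. Rationality and the reduction to cyclic groups

Once periodicity is known, the methods developed for bounded sets apply. We give the details to show that boundedness is not needed.

### 6.1. Fibres

For $h>0$ and $x\in[0,h)$, let
$$A_x=\{n\in\mathbb Z:x+nh\in\Omega\}.$$
Since $\int_0^h|A_x|\,dx=|\Omega|$, almost every fibre $A_x$ is finite. The next lemma is standard; compare [DJ].

**Lemma 11.** (a) *For $D\subset\mathbb Z$, the set $hD$ is a tiling set of $\Omega$ if and only if $A_x\oplus D=\mathbb Z$ for a.e. $x$.*

(b) *Let $\Gamma\subset[0,1)$ be finite and nonempty. Then $h^{-1}(\Gamma+\mathbb Z)$ is a spectrum of $\Omega$ if and only if, for a.e. $x$, the vectors $v_\gamma=(e(\gamma n))_{n\in A_x}$, $\gamma\in\Gamma$, form an orthogonal basis of $\ell^2(A_x)$.*

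*Proof.* Part (a) is the tiling identity restricted to $x+h\mathbb Z$.

For (b), identify $L^2(\Omega)$ with $\int_{[0,h)}^\oplus\ell^2(A_x)\,dx$. The exponential with frequency $(\gamma+k)/h$ becomes $e((\gamma+k)x/h)\,v_\gamma$. By uniqueness of Fourier coefficients in $L^1(0,h)$, these functions are orthogonal exactly when $|A_x|$ is a.e. constant and the $v_\gamma$ are a.e. pairwise orthogonal.

Likewise, a function is orthogonal to all of them exactly when almost all its fibres are orthogonal to all $v_\gamma$. There are only countably many possible finite sets $A_x$. So completeness is equivalent to the $v_\gamma$ spanning $\ell^2(A_x)$ for a.e. $x$. ∎

### 6.2. Rationality in Theorem 1

Normalize so that $|\Omega|=1$ and $0\in\Lambda$. By Section 4, we can write
$$\Lambda=p(\Gamma+\mathbb Z),\qquad0\in\Gamma\subset[0,1),\quad\Gamma\text{ finite}.$$
In both cases a function of integral 1 tiles with $\Lambda$ at level 1. Integrating over a period gives $p=|\Gamma|\in\mathbb N$. It remains to prove $\Gamma\subset\mathbb Q$.

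**Tilings.** We follow [LW]. The set $p^{-1}\Omega$ injects a.e. into $\mathbb R/\mathbb Z$, and its image $E$ satisfies $\sum_{\gamma\in\Gamma}\mathbf 1_E(x-\gamma)=1$. Hence
$$\widehat{\mathbf 1_E}(k)\,s(k)=0\quad(k\in\mathbb Z\setminus\{0\}),\qquad s(k)=\sum_{\gamma\in\Gamma}e(-k\gamma).$$
By the Skolem–Mahler–Lech theorem, the integer zeros of $s$ consist of a finite set and some full residue classes modulo an integer $M$. Let $\Gamma_0=\Gamma\cap\mathbb Q$, and replace $M$ by a multiple so that $M\Gamma_0\subset\mathbb Z$.

If $k$ lies in one of these residue classes, averaging $s(k+Mn)=0$ over $n$ gives $\sum_{\gamma\in\Gamma_0}e(-k\gamma)=0$. So $\sum_{\gamma\in\Gamma_0}\mathbf 1_E(x-\gamma)$ agrees a.e. with a trigonometric polynomial. It takes only the values 0 and 1 and is not zero, so it equals 1. Therefore $\Gamma_0=\Gamma$.

**Spectra.** By Lemma 11(b) with $h=1/p$, the numbers $e(\gamma)$, $\gamma\in\Gamma$, satisfy the hypothesis of the following result with $A=A_x$ for a.e. $x$. It gives $\Gamma\subset\mathbb Q$ and completes the proof of Theorem 1.

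**Lemma 12 (Fu and Song [FS]).** *Let $A\subset\mathbb Z$ have $p$ elements. Suppose $z_1=1,z_2,\dots,z_p\in\mathbb C\setminus\{0\}$ satisfy $\sum_{a\in A}(z_j/z_k)^a=p\,\delta_{jk}$. Then all $z_j$ are roots of unity.*

We include a short proof. It uses their Galois argument, with a trace-norm estimate in place of their hyperbolic kernels.

*Proof.* The $z_j$ are algebraic integers, and the hypothesis is invariant under Galois conjugation. By Kronecker's theorem, it suffices to show that the relations force all $|z_j|$ to be equal.

Suppose not. Multiply all $z_j$ by one positive constant so that none lies on the unit circle, some lie inside it, and some lie outside it. The $p$ rank-one matrices $\Pi_j=(z_j^{a-b}/p)_{a,b\in A}$ satisfy $\Pi_j\Pi_k=\delta_{jk}\Pi_j$, so their sum is $I$. Put
$$\Pi=\sum_{|z_j|<1}\Pi_j,\qquad H=\Pi-(I-\Pi)^* .$$
Then $H$ is Hermitian and $H^2=I+(\Pi-\Pi^*)(\Pi-\Pi^*)^*\ge I$. So the trace norm of $H$ is at least $p$.

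Put $(\epsilon_j,\zeta_j)=(1,z_j)$ if $|z_j|<1$, and $(\epsilon_j,\zeta_j)=(-1,1/\bar z_j)$ otherwise. For $a\ge b$,
$$H_{ab}=\frac1p\sum_j\epsilon_j\zeta_j^{a-b}=\int_0^1e((a-b)t)\Phi(t)\,dt,\qquad\Phi=\frac1p\sum_j\epsilon_j\mathcal P_{\zeta_j},$$
where $\mathcal P_\zeta$ is the Poisson kernel of the disc at $\zeta$. Since $H$ is Hermitian and $\Phi$ is real, the integral formula holds for all $a,b$.

Each matrix $(e((a-b)t))_{a,b\in A}$ has trace norm $p$, so the trace norm of $H$ is at most $p\int|\Phi|$. The Poisson kernels are strictly positive with integral 1, and both signs occur. Hence $\int|\Phi|<1$, a contradiction. ∎

### 6.3. Proof of Theorem 2

If either implication holds for bounded subsets of $\mathbb R$, then it holds in every finite cyclic group [DL, Theorem 1.3].

For the converse we use a layering construction of the kind in [FMM, DJ, DL]. Let $A_1,\dots,A_m\subset\mathbb Z_N$ be nonempty sets of the same size $s$. Choose positive integers $n_1,\dots,n_m$ such that $q=\sum n_i$ is coprime to $N$ and, for every $k\in\mathbb Z_N$,
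$$\sum_in_i\widehat{\mathbf 1_{A_i}}(k)=0\quad\Longrightarrow\quad\widehat{\mathbf 1_{A_i}}(k)=0\ \text{ for all }i.\tag{9}$$
This is possible because (9) excludes only finitely many hyperplanes, and these cannot cover the positive integer vectors congruent to $(1,0,\dots,0)$ modulo $N$. Choose a map $\iota:\mathbb Z_q\to\{1,\dots,m\}$ that takes each value $i$ exactly $n_i$ times, and set
$$A=\bigcup_{j\in\mathbb Z_q}A_{\iota(j)}\times\{j\}\ \subset\ \mathbb Z_N\times\mathbb Z_q\cong\mathbb Z_{Nq}.$$

**Spectral $\Rightarrow$ tile.** Assume this implication in all cyclic groups, and let $\Omega$ be spectral. By Theorem 1(b) and Lemma 11(b), there are $h$ and $N$ such that almost all fibres inject into $\mathbb Z_N$, and their images $A_1,\dots,A_m$ have a common spectrum $D\subset\mathbb Z_N$.

Then $D\times\mathbb Z_q$ is a spectrum of $A$. So $A\oplus C=\mathbb Z_N\times\mathbb Z_q$ for some $C$, and $|C|=N/s$. By Tijdeman's dilation theorem [Ti], we may replace $C$ by $tC$ for any integer $t$ coprime to $|C|$.

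Take $t\equiv1\pmod N$ and $t\equiv0\pmod q$. Then $tC=C'\times\{0\}$, and so $A_i\oplus C'=\mathbb Z_N$ for every $i$. By Lemma 11(a), $\Omega$ tiles.

**Tile $\Rightarrow$ spectral.** Assume this implication in all cyclic groups, and suppose $\Omega$ tiles. By Theorem 1(a) and Lemma 11(a), there are $h$ and $N$ such that almost all fibres inject into $\mathbb Z_N$, and their images $A_1,\dots,A_m$ have a common tiling complement $C$.

Then $A$ tiles with $C\times\{0\}$, so it has a spectrum of size $qs$. Some layer $D\times\{y\}$ of this spectrum has $|D|\ge s$. For distinct $k,k'\in D$,
$$0=\widehat{\mathbf 1_A}(k-k',0)=\sum_in_i\widehat{\mathbf 1_{A_i}}(k-k').$$
By (9), the characters in $D$ are orthogonal on every $A_i$. So $|D|=s$ and $D$ is a common spectrum. By Lemma 11(b), $\Omega$ is spectral. ∎

## 7. What remains open

Theorem 2 shows that allowing unbounded sets does not change the truth of either direction of Fuglede's conjecture on the line. It does not decide the conjecture. Theorem 4 does not cover multiple tilings by unbounded sets, or general tilings by functions whose support has finite measure; the latter question is recorded in [Ts].
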